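\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\prob{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\hau{\mathcal{H}}
\def\leb{\mathcal{L}}
\def\Hdim{\operatorname{dim_{H}}}
\def\Diff{\mathrm{Diff}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\Xseq{\mathrm{X}}
\def\rseq{\mathrm{r}}
\def\Ecal{\mathcal{E}}
\def\Jcal{\mathcal{J}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Pcal{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title[Approximation on smooth images of the Cantor set]{Metric Diophantine approximation on smooth images of the middle-third Cantor set}
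\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud and Durand conjectured a formula for the Hausdorff dimension of the set of points of the middle-third Cantor set with irrationality exponent at least $\mu$, and proved it for a random model. Their key result is that a random limsup set with dimension $s$ meets a fixed Ahlfors regular set with dimension $\gamma$ in dimension $s+\gamma-1$. We show that, almost surely, this formula holds for all $C^{k}$ diffeomorphic images of the regular set at once if and only if $k(s+\gamma-1)\geq\gamma$. Above the threshold we obtain a zero--full law for Hausdorff measures. Below it, some image misses the limsup set, and we compute the largest possible dimension. We also prove a part of these results for the rational numbers themselves.
\end{abstract}

\maketitle

\section{Introduction}

In 1984, Mahler~\cite{Mah} asked how well the irrational points of the middle-third Cantor set $K$ can be approximated by rational numbers. The question has a natural metric form. The irrationality exponent $\mu(\xi)$ of an irrational number $\xi$ is the supremum of all $\mu$ such that $|\xi-p/q|<q^{-\mu}$ for infinitely many (i.m.) fractions $p/q$. For $\mu\geq 2$, let $\Mcal(\mu)$ be the set of irrational $\xi$ with $\mu(\xi)\geq\mu$. This set has Hausdorff dimension $2/\mu$, by the theorem of Jarn\'\i k and Besicovitch, and $K$ has dimension $\kappa=\log 2/\log 3$. For their intersection, one has
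\begin{equation}\label{eq:known}
\frac{\kappa}{\mu}\leq\Hdim(\Mcal(\mu)\cap K)\leq\frac{2\kappa}{\mu}.
\end{equation}
The upper bound is due to Pollington and Velani~\cite{PV}. The lower bound is due to Levesley, Salp and Velani~\cite{LSV}, who suggested that $2\kappa/\mu$ is the true value. Bugeaud and Durand~\cite{BD} proposed a different answer.

\begin{conj}[Bugeaud and Durand]\label{conj:BD}
For all $\mu\geq 2$,
\begin{equation}\label{eq:BD}
\Hdim(\Mcal(\mu)\cap K)=\max\left\{\frac{2}{\mu}+\kappa-1,\frac{\kappa}{\mu}\right\}.
\end{equation}
\end{conj}

The first term dominates up to the critical value
\[
\mu_{c}=\frac{2-\kappa}{1-\kappa}=3.709\ldots
\]
After work of Yu~\cite{Yu} and Chen~\cite{Chen}, the conjecture was proved for $\mu$ close to two by He and Liao~\cite{HL}, using the equidistribution theorem of B\'enard, He and Zhang~\cite{BHZ}.

For the whole range of exponents, the main evidence is probabilistic. Bugeaud and Durand proved~\eqref{eq:BD} for a model in which the rationals are replaced by independent random points. Their key result concerns the set $E$ of points covered infinitely often by randomly placed arcs: if $E$ has dimension $s$, and $G$ is Ahlfors regular with dimension $\gamma>1-s$, then almost surely
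\begin{equation}\label{eq:codim}
\Hdim(E\cap G)=s+\gamma-1.
\end{equation}
See also Li, Shieh and Xiao~\cite{LSX}. General analytic sets $G$ are studied in~\cite{JJ}, and Hauke, Shubin, Stefanescu and Zafeiropoulos~\cite{HSSZ} extended~\eqref{eq:codim} to arcs centered at the dilates of lacunary and other sequences.

In these results, $G$ is fixed before the points are drawn, and the exceptional event depends on $G$. The rationals, on the other hand, form a single sequence, and a model for them should account for all reasonable Cantor sets at the same time. The aim of this paper is to exchange the quantifiers in~\eqref{eq:codim}, and to find exactly how far this can be done. We prove that, with probability one,
\begin{center}
\emph{the formula~\eqref{eq:codim} holds for every $C^{k}$ diffeomorphic image of $G$\\ if and only if $k(s+\gamma-1)\geq\gamma$.}
\end{center}
Here $0<\gamma<1$, the smoothness $k\geq 1$ is real, and $E$ is defined by an exponent of approximation, as $\Mcal(\mu)$ is. When the condition fails, one $C^{k}$ image of $G$ is disjoint from $E$, and the largest dimension of the intersection over all $C^{k}$ images is
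\begin{equation}\label{eq:new}
\frac{s\gamma}{\gamma+k(1-\gamma)}.
\end{equation}
Take $G=K$ and $s=2/\mu$. For $k=1$, the value~\eqref{eq:new} is the one suggested by Levesley, Salp and Velani. For $k=\mu_{c}$, it is the second term of~\eqref{eq:BD}. The two competing formulae are thus members of one family, indexed by smoothness.

Section~\ref{sec:cantor} describes the consequences for the model of Bugeaud and Durand, and gives results on the true irrationality exponent. In particular, the theorem of He and Liao on $K$ extends to every $C^{k}$ image with $k>1$, while the formula of Levesley, Salp and Velani holds on a generic $C^{1}$ image. The general theorems are stated in Section~\ref{sec:general}. They include a zero--full law for Hausdorff measures, again valid for all images at once. In Section~\ref{sec:appl}, we treat all smooth attractors and all self-similar sets simultaneously. We do not prove Conjecture~\ref{conj:BD}; what remains open is discussed in Section~\ref{sec:rem}. The proofs occupy Sections~\ref{sec:uniform} to~\ref{sec:rat}.

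Several ideas come from earlier work. Shmerkin and Suomala~\cite{SS} proved intersection theorems that are uniform over parametrized families, including self-similar sets, for another class of random fractals. All projections of a random covering set are treated at once in~\cite{CKLS}. Our counting argument weighs large deviations against the metric entropy of H\"older classes~\cite{KT}. Arias-Castro, Donoho, Huo and Tovey~\cite{ADHT} used this principle, and perturbations by bump functions, to estimate how many random points a smooth curve can pass through; the exponent~\eqref{eq:new} is the analog of theirs.

\section{Smooth images of the Cantor set}\label{sec:cantor}

\subsection{Notation and background}

We work on the circle $\T=\R/\Z$, with distance $d$ and Lebesgue measure $\leb$, and we regard subsets of $\R$ modulo one. The open arc with center $x$ and radius $r$ is $B(x,r)$, the closed $\delta$-neighborhood of a set $A$ is $A(\delta)$, and $d_{H}$ is the Hausdorff distance. The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on the sets, maps and exponents at hand, but not on the scales.

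A compact set $G$ is \emph{regular with dimension} $\gamma$ if its normalized $\gamma$-dimensional Hausdorff measure, always denoted by $\sigma$, satisfies $\sigma(B(x,r))\asymp r^{\gamma}$ for $x\in G$ and $0<r\leq 1$. We assume throughout that $0<\gamma<1$. For $\delta\leq\ell$, a $\delta$-separated subset of $G$ with diameter $O(\ell)$ has $O((\ell/\delta)^{\gamma})$ points. Moreover,
\begin{equation}\label{eq:reg}
\leb(W(\delta))\ll\ell^{\gamma}\delta^{1-\gamma}
\qquad\text{and}\qquad
\sigma(V)\ll\delta^{\gamma-1}\leb(V(\delta))
\end{equation}
for every $W\subseteq G$ with diameter $O(\ell)$ and every Borel set $V\subseteq G$.

For real $k\geq 1$, a function is of class $C^{k}$ if it has $\lfloor k\rfloor$ continuous derivatives and, when $k\notin\Z$, the last one is locally H\"older with exponent $k-\lfloor k\rfloor$. The corresponding norm on one-periodic functions is $\|\cdot\|_{k}$. Let $\Diff^{k}$ be the set of maps $f:\R\to\R$ of class $C^{k}$ such that $f'>0$ and $f-\id$ is one-periodic. These maps act on $\T$ and preserve regularity. The closure of $\Diff^{\infty}$ in $\Diff^{k}$ is denoted by $\Diff^{k}_{0}$; it equals $\Diff^{k}$ when $k$ is an integer. It is an open subset of a complete metric space. A property holds for \emph{generic} $f\in\Diff^{k}_{0}$ if it holds on a dense $G_{\delta}$ subset.

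\subsection{The probabilistic counterpart of the irrationality exponent}

We recall the model of~\cite[Section~2.4]{BD}. Let $\Pcal$ be the set of coprime pairs $(p,q)$ with $0\leq p<q$. Fix a subset $\Pcal_{K}$, which stands for the fractions lying in or very near $K$, such that
\[
\limsup_{j\to\infty}\frac{1}{j}\log_{3}\#\{(p,q)\in\Pcal_{K}\mid 3^{j}\leq q<3^{j+1}\}=\kappa.
\]
Let $Y_{p,q}$ be independent random points, distributed according to the Cantor measure if $(p,q)\in\Pcal_{K}$ and to $\leb$ otherwise. Then $\Mcal^{\bullet}(\mu)$ is the set of all $\xi$ such that, for each $\mu'<\mu$, one has $d(\xi,Y_{p,q})<q^{-\mu'}$ for i.m.\ $(p,q)\in\Pcal$. Theorem~3 of~\cite{BD} states that, almost surely, \eqref{eq:BD} holds for all $\mu\geq 2$ with $\Mcal^{\bullet}(\mu)$ in place of $\Mcal(\mu)$.

\begin{thm}\label{thm:model}
With probability one, the following holds for all $k\geq 1$ and $\mu\geq 2$.
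\begin{enumerate}
\item One has
\begin{equation}\label{eq:three}
\max_{f\in\Diff^{k}}\Hdim(\Mcal^{\bullet}(\mu)\cap f(K))
=\max\left\{\frac{2}{\mu}+\kappa-1,\frac{\kappa}{\mu},\frac{2\kappa}{(\kappa+k(1-\kappa))\mu}\right\}.
\end{equation}
\item If $\mu\leq\mu_{c}$, then $\Hdim(\Mcal^{\bullet}(\mu)\cap f(K))=2/\mu+\kappa-1$ for all $f\in\Diff^{k}$ if and only if $k(2/\mu+\kappa-1)\geq\kappa$.
\end{enumerate}
\end{thm}

Thus, for $k\geq\mu_{c}$, the right-hand side of~\eqref{eq:BD} is an upper bound on every $C^{k}$ image of $K$, and it is the exact dimension on every such image for $2\leq\mu\leq\mu_{c}$. Both assertions are false for every $k<\mu_{c}$.

\begin{proof}[Proof, assuming Theorem~\ref{thm:dim} below]
The set $\Mcal^{\bullet}(\mu)$ is the union of the two sets obtained by using only the pairs in $\Pcal_{K}$, or only the other pairs. The first has dimension at most $\kappa/\mu$, because the sum of $q^{-t}$ over $\Pcal_{K}$ converges for $t>\kappa$. List the other pairs $(p_{n},q_{n})$ by increasing denominator. Theorem~\ref{thm:dim} applies to the second set, with $r_{n}=1/q_{n}$, $\rho=2$ and $s=2/\mu$. This gives the upper bound in~\eqref{eq:three}. The bound is attained either by the identity, according to~\cite[Theorem~3]{BD}, or by a generic map.

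If $\mu\leq\mu_{c}$ and $k(2/\mu+\kappa-1)\geq\kappa$, the first term in~\eqref{eq:three} is the largest, and Theorem~\ref{thm:dim}(\ref{it:all}) gives the matching lower bound for every $f$. If $k(2/\mu+\kappa-1)<\kappa$, the third term exceeds the first.
\end{proof}

\subsection{The irrationality exponent}

A part of this picture can be established for the rationals themselves.

\begin{thm}\label{thm:rat}
There is an absolute constant $c_{0}>0$ such that the following holds.
\begin{enumerate}
\item\label{it:ratall} If $1<k\leq 2$ and $2\leq\mu\leq 2+c_{0}(k-1)$, then for every $f\in\Diff^{k}$,
\[
\Hdim(\Mcal(\mu)\cap f(K))=\frac{2}{\mu}+\kappa-1.
\]
\item\label{it:ratgen} If $k\geq 1$, then for generic $f\in\Diff^{k}_{0}$ and all $\mu\geq 2$,
\[
\Hdim(\Mcal(\mu)\cap f(K))\geq\max\left\{\frac{2}{\mu}+\kappa-1,\frac{2\kappa}{(\kappa+k(1-\kappa))\mu}\right\}.
\]
For $k=1$, both sides are equal to $2\kappa/\mu$.
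\item\label{it:ratempty} If $k\geq 1$ and $\mu>2k$, there are maps $f\in\Diff^{k}$, arbitrarily close to the identity, such that $\Mcal(\mu)\cap f(K)=\emptyset$.
\end{enumerate}
\end{thm}

By~(\ref{it:ratgen}), the conclusion of~(\ref{it:ratall}) fails for $\mu>2+2\kappa(k-1)$. The range of exponents in~(\ref{it:ratall}) is therefore optimal up to the value of $c_{0}$. We also see that, for every $k<\mu_{c}$, the upper bound in Conjecture~\ref{conj:BD} is false on some $C^{k}$-small perturbations of $K$.

\section{Approximation by random points: general results}\label{sec:general}

From now on, $\Xseq=(X_{n})_{n\geq 1}$ is a random sequence in $\T$ of one of two kinds:
\begin{itemize}
\item[(I)] the points $X_{n}$ are independent and uniformly distributed;
\item[(II)] $X_{n}=\{a_{n}X\}$, where $X$ is uniform in $[0,1)$ and the positive reals $a_{n}$ satisfy $a_{n+1}/a_{n}\geq 1+n^{-\eps}$ for each $\eps>0$ and all large $n$.
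\end{itemize}
The second kind includes all lacunary sequences $(a_{n})$. For a nonincreasing sequence $\rseq=(r_{n})$ in $(0,1]$, put
\[
\Ecal(\Xseq,\rseq)=\{\xi\in\T\mid d(\xi,X_{n})<r_{n}\text{ for i.m. }n\}.
\]

\subsection{Dimension of the intersection with a smooth image}

Assume that
\begin{equation}\label{eq:rho}
\rho=\inf\Bigl\{t>0\Bigm|\sum_{n}r_{n}^{t}<\infty\Bigr\}=\limsup_{n\to\infty}\frac{\log n}{\log(1/r_{n})}
\end{equation}
is positive and finite. For $\nu\geq\rho$, the analog of $\Mcal(\mu)$ is
\[
\Ncal(\nu)=\bigcap_{0<\nu'<\nu}\Ecal(\Xseq,(r_{n}^{\nu'})).
\]
We write $s=\rho/\nu\in(0,1]$ and
\[
D(s)=s+\gamma-1,\qquad D_{k}(s)=\frac{s\gamma}{\gamma+k(1-\gamma)}.
\]
A short computation shows that $D(s)\geq D_{k}(s)$ if and only if $kD(s)\geq\gamma$. Here is our main result.

\begin{thm}\label{thm:dim}
Let $G\subseteq\T$ be regular with dimension $\gamma$, and let $\Xseq$ be of kind {\rm(I)} or {\rm(II)}. With probability one, the following holds for all sequences $\rseq$ as above, all $k\geq 1$ and all $\nu\geq\rho$.
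\begin{enumerate}
\item\label{it:upper} For every $f\in\Diff^{k}$, one has $\Hdim(\Ncal(\nu)\cap f(G))\leq\max\{D(s),D_{k}(s)\}$.
\item\label{it:all} If $kD(s)\geq\gamma$, then $\Hdim(\Ncal(\nu)\cap f(G))=D(s)$ for every $f\in\Diff^{k}$.
\item\label{it:empty} If $kD(s)<\gamma$, there are maps $f\in\Diff^{k}$, arbitrarily close to the identity, such that $\Ncal(\nu)\cap f(G)=\emptyset$.
\item\label{it:gen} For generic $f\in\Diff^{k}_{0}$, equality holds in~{\rm(\ref{it:upper})} for all $\nu$ simultaneously.
\end{enumerate}
\end{thm}

\subsection{Hausdorff measure of the intersection}

For a fixed regular set $G$ and a doubling gauge function $h$, Theorem~5 of~\cite{BD} shows that $\hau^{h}(\Ecal(\Xseq,\rseq)\cap G)=0$ almost surely if $\sum_{n}h(r_{n})r_{n}^{1-\gamma}$ converges. In~\cite[Section~3.2]{BD}, the converse is put forward as the expected statement, and a weaker form of it is proved. For the gauge functions below, the exact criterion holds on all images at once.

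\begin{thm}\label{thm:meas}
Let $G\subseteq\T$ be regular with dimension $\gamma$, and let $\Xseq$ be of kind {\rm(I)}. With probability one, the following holds for all $k>1$, all $f\in\Diff^{k}$ and all nonincreasing $\rseq$. Let $h$ be a positive function such that $h(r)/r^{\gamma}$ is nonincreasing and $h(r)/r^{t}$ is nondecreasing for some $t>\gamma/k$. Then $F=f(G)$ satisfies
\begin{equation}\label{eq:law}
\hau^{h}(\Ecal(\Xseq,\rseq)\cap F)=
\begin{cases}
0 & \text{if }\sum_{n}h(r_{n})r_{n}^{1-\gamma}<\infty,\\[1mm]
\hau^{h}(F) & \text{if }\sum_{n}h(r_{n})r_{n}^{1-\gamma}=\infty.
\end{cases}
\end{equation}
\end{thm}

The threshold $\gamma/k$ cannot be lowered. For $0<t<\gamma/k$, take $h(r)=r^{t}$ and $r_{n}=n^{-1/(t+1-\gamma)}$. The series diverges, but Theorem~\ref{thm:dim}(\ref{it:empty}) provides an image of $G$ that misses $\Ecal(\Xseq,\rseq)$.

\section{Application to attractors and to fractional parts}\label{sec:appl}

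The sets need not be images of one given set. Call a nonempty compact set $F\subseteq\R$ a \emph{$C^{k}$ attractor} if $F=\bigcup_{i}\ph_{i}(F)$ for finitely many contractions $\ph_{i}$ of $\R$ of class $C^{k}$. It is \emph{self-similar} if the $\ph_{i}$ are similarities. No separation is assumed.

\begin{thm}\label{thm:attr}
Let $\Xseq$ be of kind {\rm(I)} or {\rm(II)}. The following holds with probability one.
\begin{enumerate}
\item For all $k\geq 1$ and $\gamma\in(0,1)$, parts {\rm(\ref{it:upper})} and {\rm(\ref{it:all})} of Theorem~\ref{thm:dim} remain true when $f(G)$ is replaced by any $C^{k}$ attractor that is regular with dimension $\gamma$. For kind {\rm(I)}, so does Theorem~\ref{thm:meas}.
\item For every self-similar set $F$, every $\rseq$ with $0<\rho<\infty$ and every $\nu\geq\rho$,
\[
\Hdim(\Ncal(\nu)\cap F)=\frac{\rho}{\nu}+\Hdim F-1
\]
whenever the right-hand side is positive. Otherwise, the dimension is at most zero.
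\end{enumerate}
\end{thm}

The smoothness thresholds are again optimal, since $f(K)$ is a $C^{k}$ attractor for $f\in\Diff^{k}$. The theorem is proved in Section~\ref{subsec:end}.

Take $r_{n}=1/n$, so that $\Ncal(\nu')\subseteq\Ecal(\Xseq,(n^{-\nu}))\subseteq\Ncal(\nu)$ for $\nu'>\nu$. We obtain the following statement. If $(a_{n})$ is as in (II), then for Lebesgue almost every $\alpha\in[0,1)$, for \emph{every} self-similar set $F$ and every $\nu\geq 1$,
\[
\Hdim\bigl\{\xi\in F\bigm| d(a_{n}\alpha,\xi)<n^{-\nu}\text{ for i.m. }n\bigr\}=\frac{1}{\nu}+\Hdim F-1,
\]
provided that this value is positive. For one regular set fixed in advance, the formula is due to Bugeaud and Durand~\cite[Section~5]{BD} under superexponential growth, and is proved in~\cite[Theorem~1.5]{HSSZ} under the present growth condition.

\section{Concluding remarks and further problems}\label{sec:rem}

Theorem~\ref{thm:dim} covers every smoothness and every exponent for random points. For the rationals, the natural statement is the following.

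\begin{pb}\label{pb:rat}
Show that~\eqref{eq:three} holds with $\Mcal(\mu)$ in place of $\Mcal^{\bullet}(\mu)$.
\end{pb}

The inequality $\geq$ holds for all $k$ and $\mu$, by~\eqref{eq:known} and Theorem~\ref{thm:rat}(\ref{it:ratgen}). Theorem~\ref{thm:rat} also gives equality for $k=1$, and for each $k>1$ when $\mu$ is close to two. We have not been able to prove the inequality $\leq$ in general. For $k=\mu_{c}$, it contains the upper bound in Conjecture~\ref{conj:BD}.

Theorem~\ref{thm:attr}(1) has no such analog. The numbers whose partial quotients all lie in $\{1,2\}$ form a regular $C^{\infty}$ attractor, and this set is disjoint from $\Mcal(\mu)$ for every $\mu>2$.

\section{Proof of the uniform estimates}\label{sec:uniform}

\subsection{Pieces and complexity}

Let $G$ be regular and $0<\ell\leq 1$. The \emph{$\ell$-pieces} of $G$ are the classes of points that can be joined by a finite chain in $G$ with steps at most $\ell$. Distinct pieces are more than $\ell$ apart, and the partition into pieces becomes finer as $\ell$ decreases.

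\begin{lem}\label{lem:piece}
Every $\ell$-piece $W$ has diameter $O(\ell)$, and $\sigma(W)\asymp\ell^{\gamma}$. Given reals $t_{W}\in[-\eta,\eta]$, there is a $C^{\infty}$ function $g$ on $\T$, equal to $t_{W}$ on each $W$, with $|g|\leq\eta$ and $\|g\|_{k}\ll\eta\ell^{-k}$.
\end{lem}

\begin{proof}
A piece with diameter $\Delta\geq\ell$ contains $\gg\Delta/\ell$ points that are $\ell$-separated. Hence $\Delta/\ell\ll(\Delta/\ell)^{\gamma}$, and $\Delta\ll\ell$ because $\gamma<1$. Also, $W$ contains $G\cap B(x,\ell)$ for $x\in W$. To obtain $g$, take the function equal to $t_{W}$ on each $W(\ell/3)$ and to zero elsewhere, and convolve it with a smooth probability density rescaled to be supported in $[-\ell/4,\ell/4]$.
\end{proof}

\begin{df}
A \emph{catalog} is a sequence $(A_{i})_{i\geq 1}$ of nonempty compact subsets of $\T$. For a nonempty compact set $F$, let
\[
\chi(F,\delta)=\inf\{\log i\mid d_{H}(A_{i},F)\leq\delta\}.
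\]
We say that $F$ has \emph{complexity at most} $\beta$ if $\chi(F,\delta)\leq\delta^{-\beta-o(1)}$ as $\delta\to 0$.
\end{df}

\begin{lem}\label{lem:cat}
Let $G$ be regular with dimension $\gamma$. There is a catalog such that, for all $k\geq 1$:
\begin{enumerate}
\item each set $f(G)$ with $f\in\Diff^{k}$ has complexity at most $\gamma/k$;
\item each $C^{k}$ attractor with upper box dimension $\gamma'$ has complexity at most $\gamma'/k$;
\item $\chi(W+t,2^{-m})\ll m+1$, uniformly over $t\in\T$, integers $0\leq l\leq m$, and $2^{-l}$-pieces $W$ of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a finite list of sets is given for each pair $(c,m)$ of nonnegative integers. Give the index $2^{c}3^{m}(6u+1)$ to the $u$-th set of that list, and let $A_{i}=\T$ for unused indices. The logarithm of an index then exceeds the logarithm of the length of its list by $O(c+m+1)$. It thus suffices to find small $2^{-m}$-nets for countably many classes of sets. In (1) and (2), we may decrease $k$ and increase $\gamma'$ slightly, so as to make them rational.

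For (1), fix an integer $M$ and consider the maps with $\|f-\id\|_{k}\leq M$. Given $\delta$, cover $G$ by $O(\ell^{-\gamma})$ intervals of length $\ell=\delta^{1/k}$. By Taylor's formula, on such an interval $[x_{0},x_{0}+\ell]$ the map $f$ is within $O(\delta)$ of a polynomial in $x-x_{0}$ with degree at most $k$ and bounded coefficients in $\delta\Z$. Call the list of these polynomials the code of $f$. There are $\exp(O(\delta^{-\gamma/k}\log(1/\delta)))$ codes, and two maps with the same code give images at Hausdorff distance $O(\delta)$. Keep one image for each code, with $\delta$ a small multiple of $2^{-m}$.

For (2), consider the attractors $F\subseteq[-M,M]$ of $M$ maps with Lipschitz constants at most $1-1/M$ and $C^{k}$ norms at most $M$ on $[-M-1,M+1]$. Require also that $F$ meet at most $M\ell^{-\gamma'}$ intervals $[i\ell,(i+1)\ell]$, for every $\ell\leq 1$. The code now lists these intervals for $\ell=\delta^{1/k}$, with a polynomial as above for each map and each interval. There are $\exp(O(\delta^{-\gamma'/k}\log(1/\delta)))$ codes. If $F$ and $\widetilde F$ have the same code, corresponding maps differ by $O(\delta)$ on $F\cup\widetilde F$. Therefore
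\[
d_{H}(F,\widetilde F)\leq O(\delta)+(1-1/M)\,d_{H}(F,\widetilde F),
\]
the distances being measured in $\R$. So $d_{H}(F,\widetilde F)\ll\delta$, and we conclude as before.

For (3), list the $O(4^{m})$ translates of the pieces in question by multiples of $2^{-m}$.
\end{proof}

\subsection{The event of probability one}

Let $I_{j}=\{n\mid 2^{j}\leq n<2^{j+1}\}$, and let $Z_{j}(U)$ be the number of $n\in I_{j}$ with $X_{n}\in U$.

\begin{lem}\label{lem:dev}
There are positive integers $\lambda_{j}=2^{o(j)}$, equal to one for kind {\rm(I)}, with the following property. If $j$ is large, $U$ is a union of dyadic arcs of generation $j^{2}$, and $u>0$, then
\[
2^{j-1}\leb(U)-\lambda_{j}u\leq Z_{j}(U)\leq 2^{j+1}\leb(U)+\lambda_{j}u
\]
outside an event of probability $O(\ee^{-u})$.
\end{lem}

\begin{proof}
Since $\ee-1<2$ and $1-\ee^{-1}>1/2$, Markov's inequality reduces the lemma to
\begin{equation}\label{eq:mgf}
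\esp\exp\bigl(\pm Z_{j}(U)/\lambda_{j}\bigr)\leq 9\exp\bigl((\ee^{\pm 1}-1)2^{j}\leb(U)/\lambda_{j}\bigr).
\end{equation}
For kind (I), this is the usual bound for a binomial variable.

For kind (II), we adapt~\cite[Proposition~4]{BD}. Put $m=j^{2}$. The growth condition gives $\lambda_{j}=2^{o(j)}$ such that $a_{n+\lambda_{j}}/a_{n}\geq 2^{m+j+1}$ whenever both indices are in $I_{j}$. Let $n_{1}<\dots<n_{v}$ be a residue class modulo $\lambda_{j}$ in $I_{j}$, and prescribe a dyadic arc of generation $m$ for each $X_{n_{i}}$. The $i$-th condition confines $X$ to intervals of length $2^{-m}/a_{n_{i}}$, repeated with period $1/a_{n_{i}}$. An interval of length $L$ meets at most $a_{n_{i}}L+2$ of them. By induction, all the conditions hold with probability at most
\[
2^{-mv}\Bigl(1+\frac{2}{a_{n_{1}}}\Bigr)\prod_{i=1}^{v-1}\Bigl(1+2^{m+1}\frac{a_{n_{i}}}{a_{n_{i+1}}}\Bigr)\leq 9\cdot 2^{-mv}.
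\]
The count $Z$ restricted to this class thus satisfies $\esp\,\ee^{\pm Z}\leq 9\exp((\ee^{\pm 1}-1)v\leb(U))$. H\"older's inequality over the $\lambda_{j}$ classes yields~\eqref{eq:mgf}.
\end{proof}

For a compact set $F$, put
\[
H_{j}(F,\delta)=\{y\in F\mid d(y,X_{n})<\delta\text{ for some }n\in I_{j}\}.
\]

\begin{prp}\label{prp:event}
Fix a catalog. With probability one, there is $j_{0}$ such that, for all $j\geq j_{0}$, all nonempty compact sets $F$ and all $\delta\in[2^{4-j^{2}},1]$,
\begin{equation}\label{eq:A}
Z_{j}(F(\delta))\ll 2^{j}\leb(F(\delta))+\lambda_{j}(\chi(F,\delta)+j),
\end{equation}
with an absolute constant. If moreover $F$ is regular with dimension $\gamma$ and $\delta\leq\ell\leq 1$, then
\begin{equation}\label{eq:B}
\sigma\{x\in F\mid d(x,H_{j}(F,\delta))\geq\ell\}\ll\lambda_{j}\frac{\chi(F,\delta/16)+j+\ell^{-\gamma}}{2^{j}\delta^{1-\gamma}}.
\end{equation}
\end{prp}

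\begin{proof}
Let $A_{i}[m]$ be the union of the dyadic arcs of generation $m$ that meet $A_{i}(2^{1-m})$. If $d_{H}(A_{i},F)\leq 2^{-m}$, then
\begin{equation}\label{eq:sandwich}
F(2^{-m})\subseteq A_{i}[m]\subseteq F(2^{2-m}).
\end{equation}
For $0\leq l\leq m\leq j^{2}$, let $p=p(i,m,l)$ be the number of dyadic arcs of generation $l$ that meet $A_{i}[m]$. Intersecting $A_{i}[m]$ with a union of some of these arcs gives $2^{p}$ sets $U$. Apply Lemma~\ref{lem:dev} to each of them, with $u=2\log i+p+j$. The probabilities of failure add up to $O(j^{4}\ee^{-j})$. By the Borel--Cantelli lemma, almost surely there is no failure for large $j$.

For~\eqref{eq:A}, choose $i$ realizing $\chi(F,\delta)$, and $m$ with $\delta\leq 2^{-m}<2\delta$. Take $l=0$ and $U=A_{i}[m]$. Then $F(\delta)\subseteq U\subseteq F(8\delta)$, and $\leb(F(8\delta))\ll\leb(F(\delta))$.

For~\eqref{eq:B}, choose $i$ realizing $\chi(F,\delta/16)$. Let $2^{-m}$ and $2^{-l}$ be the largest powers of two not exceeding $\delta/8$ and $\ell/8$. Then $p\ll\ell^{-\gamma}$. Let $U$ be the union of those sets $A_{i}[m]\cap I$, with $I$ of generation $l$, that contain no $X_{n}$ with $n\in I_{j}$. As $Z_{j}(U)=0$, we have
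\[
2^{j}\leb(U)\ll\lambda_{j}(\chi(F,\delta/16)+j+\ell^{-\gamma}).
\]
Let $V$ be the set in~\eqref{eq:B}. Suppose that $x\in V$ and $d(z,x)\leq 2^{-m}$. Then $z\in A_{i}[m]\cap I$ for some $I$. If this set contained a point $X_{n}$ with $n\in I_{j}$, then~\eqref{eq:sandwich} would give $y\in F$ with $d(y,X_{n})\leq\delta/2$. We would have $y\in H_{j}(F,\delta)$ and $d(x,y)\leq\delta/8+\ell/8+\delta/2<\ell$, a contradiction. Hence $V(2^{-m})\subseteq U$, and~\eqref{eq:reg} gives the result.
\end{proof}

We fix the catalog of Lemma~\ref{lem:cat} and an outcome for which Proposition~\ref{prp:event} holds. All later arguments are deterministic.

\subsection{Dimension of the intersection}

We use the mass transference principle of Beresnevich and Velani~\cite[Theorem~3]{BV} in the following form. Let $F$ be regular with dimension $\gamma$, and let $h$ be a continuous gauge function with $h(r)/r^{\gamma}$ nonincreasing. Let $y_{i}\in F$ and $\delta_{i}\to 0$. If $\limsup_{i}B(y_{i},h(\delta_{i})^{1/\gamma})$ has full $\sigma$-measure, then
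\[
\hau^{h}\bigl(F\cap\limsup_{i}B(y_{i},\delta_{i})\bigr)=\hau^{h}(F).
\]

\begin{lem}\label{lem:mtp}
Let $F$ be regular with dimension $\gamma$, and let $H_{j}\subseteq F$. Suppose that $\delta_{j},\ell_{j}\to 0$, that $\log\ell_{j}/\log\delta_{j}\to\tau\in(0,1]$, and that $\sigma(H_{j}(\ell_{j}))\to 1$. Then the set of $x\in F$ with $d(x,H_{j})<\delta_{j}$ for i.m.\ $j$ has dimension at least $\gamma\tau$.
\end{lem}

\begin{proof}
Take a finite $\ell_{j}$-dense subset of each $H_{j}$. For $0<t<\gamma\tau$, we have $\delta_{j}^{t/\gamma}>3\ell_{j}$ for large $j$. The principle therefore applies, with $h(r)=r^{t}$, to the arcs of radius $\delta_{j}$ centered in these subsets.
\end{proof}

\begin{prp}\label{prp:dim}
Let $F$ have complexity at most $\beta>0$, and let $s=\rho/\nu\leq 1$.
\begin{enumerate}
\item If $F$ has upper box dimension at most $\gamma<1$, then
\[
\Hdim(\Ncal(\nu)\cap F)\leq\max\Bigl\{D(s),\frac{s\beta}{\beta+1-\gamma}\Bigr\}.
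\]
\item If $F$ is regular with dimension $\gamma$ and $D(s)\geq\beta$, then $\Hdim(\Ncal(\nu)\cap F)\geq D(s)$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix $s'>s$ and put $\delta_{j}=2^{-j/s'}$. By~\eqref{eq:rho},
\begin{equation}\label{eq:incl}
\Ncal(\nu)\subseteq\Ecal(\Xseq,(n^{-1/s'})).
\end{equation}
So each point of $\Ncal(\nu)\cap F$ lies in infinitely many arcs $B(X_{n},\delta_{j})$ with $n\in I_{j}$ and $X_{n}\in F(\delta_{j})$. We count these arcs at the possibly coarser scale
\[
\eta_{j}=\max\{\delta_{j},2^{-j/(\beta+1-\gamma)}\},
\]
for which $\eta_{j}^{-\beta}\leq 2^{j}\eta_{j}^{1-\gamma}$. By~\eqref{eq:A},
\[
Z_{j}(F(\delta_{j}))\leq Z_{j}(F(\eta_{j}))\leq 2^{j+o(j)}\eta_{j}^{1-\gamma}
=\delta_{j}^{-\max\{D(s'),\,s'\beta/(\beta+1-\gamma)\}-o(1)}.
\]
The Hausdorff--Cantelli lemma gives (1) as $s'$ decreases to $s$.

For (2), note that~\eqref{eq:rho} and the monotonicity of $\rseq$ give an infinite set $\Jcal$ such that
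\begin{equation}\label{eq:J}
r_{2^{j+1}}=2^{-j/\rho+o(j)}\qquad\text{as }j\to\infty\text{ in }\Jcal.
\end{equation}
Put $\ell_{j}=\delta_{j}^{D(s)/\gamma}\geq\delta_{j}$. Since $\beta\leq D(s)$, the right-hand side of~\eqref{eq:B} is at most $\delta_{j}^{s'-s-o(1)}$, which tends to zero. By a diagonal argument, it still tends to zero along a subsequence of $\Jcal$ on which $s'$ depends on $j$ and decreases to $s$. Lemma~\ref{lem:mtp}, with $H_{j}=H_{j}(F,\delta_{j})$, gives a subset of $F$ with dimension at least $D(s)$. For each of its points $x$, there are infinitely many $j$ in the subsequence and $n\in I_{j}$ with $d(x,X_{n})<2\delta_{j}\leq r_{n}^{\nu-o(1)}$. Hence $x\in\Ncal(\nu)$.
\end{proof}

\subsection{Hausdorff measure of the intersection}

\begin{prp}\label{prp:meas}
Let $\Xseq$ be of kind {\rm(I)}, and let $F$ be regular with dimension $\gamma$ and complexity at most $\beta>0$. Then~\eqref{eq:law} holds whenever $\rseq$ and $h(r)/r^{\gamma}$ are nonincreasing and $h(r)/r^{t}$ is nondecreasing for some $t>\beta$.
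\end{prp}

\begin{proof}
We may assume that $h(1)=1$, so that $r^{\gamma}\leq h(r)\leq r^{t}$ on $(0,1]$. The function $g(r)=h(r)r^{1-\gamma}$ is continuous, increasing and doubling, and $r\leq g(r)\leq r^{1-\gamma}$.

\emph{Convergence.} Put $\delta_{j}=\max\{r_{2^{j}},4^{-j/(1-\gamma)}\}$. By Cauchy condensation, $\sum_{j}2^{j}g(\delta_{j})<\infty$. In particular, $\delta_{j}\leq 2^{-j}$ for large $j$. By~\eqref{eq:A} and~\eqref{eq:reg},
\[
h(2\delta_{j})Z_{j}(F(\delta_{j}))\ll 2^{j}g(\delta_{j})+\delta_{j}^{t-\beta-o(1)}.
\]
This is summable, so the measure is zero.

\emph{Divergence.} Define a nonincreasing sequence $\delta_{j}\leq 2^{-j}$ by
\[
g(\delta_{j})=\min\{g(r_{2^{j+1}}/2),2^{-j}\}.
\]
Put $w_{j}=2^{j}g(\delta_{j})\leq 1$ and $N_{j}=2^{j}\delta_{j}^{1-\gamma}=w_{j}/h(\delta_{j})$. Then $\sum_{j}w_{j}=\infty$.

We first select well-behaved generations. Fix $0<\eps<t-\beta$, and let $\Jcal'$ be the set of $j$ such that $2^{\eps j}w_{j}\geq 2^{\eps i}w_{i}$ for all $i\leq j$. For each $j$, there is $i\leq j$ in $\Jcal'$ with $w_{j}\leq 2^{-\eps(j-i)}w_{i}$. So the sum of $w_{j}$ over $\Jcal'$ diverges. From now on, all generations are taken in $\Jcal'$. We have $w_{j}\gg 2^{-\eps j}\geq\delta_{j}^{\eps}$, whence $\delta_{j}\geq 2^{-O(j)}$ and $N_{j}\gg\delta_{j}^{\eps-t}$. It follows that
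\begin{equation}\label{eq:small}
\chi(F,\delta_{j}/16)+j=o(N_{j}).
\end{equation}
For $i<j$, we also have $(\delta_{j}/\delta_{i})^{1-\gamma+t}\geq g(\delta_{j})/g(\delta_{i})\geq 2^{-(1+\eps)(j-i)}$. Thus
\begin{equation}\label{eq:geom}
N_{j}/N_{i}\geq 2^{c(j-i)},\qquad\text{where }c=1-\frac{(1+\eps)(1-\gamma)}{1-\gamma+t}>0.
\end{equation}

Let $Y_{j}$ be a finite $\delta_{j}$-dense subset of $H_{j}(F,\delta_{j})$, and let $\psi_{j}=h(\delta_{j})^{1/\gamma}$. For $y\in Y_{j}$, the arc $B(y,\delta_{j})$ lies in some $B(X_{n},r_{n})$ with $n\in I_{j}$. By the mass transference principle, it is enough to show that
\[
S=\limsup_{j}\bigcup_{y\in Y_{j}}B(y,\psi_{j})
\]
has full $\sigma$-measure. We use the quasi-independence argument of ubiquity theory~\cite{BDV}.

Fix $x\in F$ and a small $R>0$. For $\Lambda\geq 2$, put $\ell_{j}=(\Lambda/N_{j})^{1/\gamma}$ and $v_{j}=(\psi_{j}/\ell_{j})^{\gamma}=w_{j}/\Lambda$. Then $\delta_{j}\leq\psi_{j}\leq\ell_{j}/2$ and $\ell_{j}\to 0$. By~\eqref{eq:B} and~\eqref{eq:small}, the complement of $Y_{j}(2\ell_{j})$ has measure $O(1/\Lambda)$ for large $j$. Choose $\Lambda$ so that this is at most $\sigma(B(x,R/2))/2$. For large $j$, a maximal $\ell_{j}$-separated subset of $Y_{j}\cap B(x,3R/4)$ then has $\asymp(R/\ell_{j})^{\gamma}$ points. Let $E_{j}\subseteq B(x,R)$ be the disjoint union of the arcs of radius $\psi_{j}$ around them. We have $\sigma(E_{j})\asymp R^{\gamma}v_{j}$ and, by~\eqref{eq:geom}, for $i<j$,
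\[
\sigma(E_{i}\cap E_{j})\ll\Bigl(\frac{R}{\ell_{i}}\Bigr)^{\gamma}\Bigl(1+\Bigl(\frac{\psi_{i}}{\ell_{j}}\Bigr)^{\gamma}\Bigr)\psi_{j}^{\gamma}
\leq R^{\gamma}v_{j}\bigl(2^{-c(j-i)}+v_{i}\bigr).
\]
The constants do not depend on $x$, $R$ or $\Lambda$. Since $\sum_{j}v_{j}=\infty$, the Kochen--Stone lemma gives
\[
\sigma(S\cap B(x,R))\geq\limsup_{n\to\infty}\frac{\bigl(\sum_{j\leq n}\sigma(E_{j})\bigr)^{2}}{\sum_{i,j\leq n}\sigma(E_{i}\cap E_{j})}\gg R^{\gamma}.
\]
So $F\setminus S$ has no density point, and $\sigma(S)=1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dim}(\ref{it:upper}), \ref{thm:dim}(\ref{it:all}), \ref{thm:meas} and~\ref{thm:attr}}\label{subsec:end}

Except for Theorem~\ref{thm:attr}(2), these statements follow from Lemma~\ref{lem:cat} and Propositions~\ref{prp:dim} and~\ref{prp:meas}, with $\beta=\gamma/k$.

Let now $F$ be self-similar, with Hausdorff dimension $\gamma\in[0,1]$. Its box dimension is also $\gamma$, see~\cite{Fal}. By Lemma~\ref{lem:cat}, every self-similar set has complexity at most $\beta$ for each $\beta>0$. The upper bound thus follows from Proposition~\ref{prp:dim}(1) if $\gamma<1$, and from~\eqref{eq:incl} if $\gamma=1$. For the lower bound, suppose that $\gamma>0$. For small $r$, choose $r^{-\gamma+o(1)}$ points of $F$ that are $3r$-separated. Through each of them, choose a cylinder of $F$ with diameter at most $r$ and $\gg r$. The corresponding similarities satisfy the strong separation condition. Their attractor is a regular self-similar subset of $F$ with dimension $\gamma-o(1)$, to which Proposition~\ref{prp:dim}(2) applies. \qed

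\section{Perturbations of a regular set}\label{sec:pert}

In this section, $G$ is regular with dimension $\gamma$. By Lemma~\ref{lem:piece}, a $C^{k}$-small perturbation can translate the $\ell$-pieces of $G$ independently by amounts $o(\ell^{k})$. We use this freedom first to avoid the approximating points, and then to catch them.

\subsection{Proof of Theorems~\ref{thm:dim}(\ref{it:empty}) and~\ref{thm:rat}(\ref{it:ratempty})}

\begin{prp}\label{prp:avoid}
Let $x_{n}\in\T$, and let $R_{n}>0$ tend to zero. Let $k'>k\geq 1$ and $0<\eps<1-k/k'$. For $\delta>0$, put $\eta=\delta^{1-\eps/2}$, and let $\ell$ be the largest power of two not exceeding $\delta^{1/k'}$. Suppose that, as $\delta\to 0$,
\begin{equation}\label{eq:few}
\#\{n\mid\delta^{1+\eps}<R_{n}\leq\delta\text{ and }d(x_{n},W+t)\leq 2\eta\}\leq\delta^{-o(1)},
\end{equation}
uniformly over the $\ell$-pieces $W$ of $G$ and $t\in\T$. Then there are maps $f\in\Diff^{k}$, arbitrarily close to the identity, such that $f(G)$ meets only finitely many arcs $B(x_{n},R_{n})$.
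\end{prp}

\begin{proof}
Take $\delta_{1}$ small and $\delta_{u+1}=\delta_{u}^{1+\eps}$, with corresponding scales $\eta_{u}$ and $\ell_{u}$. Starting from $f_{0}=\id$, we construct $f_{u}=f_{u-1}+g_{u}$, where $g_{u}$ is constant on each $\ell_{u}$-piece.

Let $W$ be an $\ell_{u}$-piece. Since the partitions are nested, $f_{u-1}(W)$ is a translate of $W$. We look for $t_{W}\in[-\eta_{u},\eta_{u}]$ such that
\[
d(x_{n},f_{u-1}(W)+t_{W})\geq 2\delta_{u}\qquad\text{whenever }\delta_{u+1}<R_{n}\leq\delta_{u}.
\]
Only the points $x_{n}$ within $2\eta_{u}$ of $f_{u-1}(W)$ matter, and for each of them only the part of $f_{u-1}(W)$ within $2\eta_{u}$ of $x_{n}$ matters. By~\eqref{eq:reg}, each such point excludes a set of translations with measure $\ll\eta_{u}^{\gamma}\delta_{u}^{1-\gamma}=\eta_{u}\delta_{u}^{\eps(1-\gamma)/2}$. By~\eqref{eq:few}, a suitable $t_{W}$ exists. Let $g_{u}$ be given by Lemma~\ref{lem:piece}.

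We have $\|g_{u}\|_{k}\ll\delta_{u}^{1-\eps/2-k/k'}\leq\delta_{u}^{\eps/2}$. Hence $f=\id+\sum_{u}g_{u}$ lies in $\Diff^{k}$, and tends to the identity as $\delta_{1}\to 0$. Since $(1+\eps)(1-\eps/2)>1$, we also have $|f-f_{u}|\leq\sum_{v>u}\eta_{v}\leq\delta_{u}$. So $d(x_{n},f(G))\geq R_{n}$ whenever $R_{n}\leq\delta_{1}$.
\end{proof}

To prove Theorem~\ref{thm:dim}(\ref{it:empty}), choose $s'>s$ and $k'>k$ with $D(s')<\gamma/k'$. Take $x_{n}=X_{n}$ and $R_{n}=n^{-1/s'}$. The indices in~\eqref{eq:few} satisfy $\delta^{-s'}\leq n<\delta^{-s'(1+\eps)}$, so they lie in $O(\log(1/\delta))$ blocks $I_{j}$, all with $j\asymp\log(1/\delta)$. By~\eqref{eq:A}, \eqref{eq:reg} and Lemma~\ref{lem:cat}(3), their number is
\[
\ll\delta^{-s'(1+\eps)}\delta^{\gamma/k'}\delta^{(1-\gamma)(1-\eps/2)}+\delta^{-o(1)}.
\]
As $\eps\to 0$, the first exponent tends to $\gamma/k'-D(s')>0$. Thus~\eqref{eq:few} holds for small $\eps$, and we conclude with~\eqref{eq:incl}.

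To prove Theorem~\ref{thm:rat}(\ref{it:ratempty}), choose $2k<2k'<\mu'<\mu$, and consider the arcs $B(p/q,q^{-\mu'})$ with $(p,q)\in\Pcal$. The centers of those with radius larger than $\delta^{1+\eps}$ are $\delta^{2(1+\eps)/\mu'}$-separated. For small $\eps$, they are therefore $\ell$-separated, and the count in~\eqref{eq:few} is $O(1)$. \qed

\subsection{Proof of Theorems~\ref{thm:dim}(\ref{it:gen}) and~\ref{thm:rat}(\ref{it:ratgen})}

Let $\Jcal$ be an infinite set of positive integers. We say that finite sets $P_{j}\subseteq\T$, for $j\in\Jcal$, are \emph{well spread} if the following holds. For every $f\in\Diff^{\infty}$ and all $0<b<a$ with $a(1-\gamma)+b\gamma<1$, there are reals $\alpha_{j}\to 0$ such that the $2^{-bj}$-pieces $W$ of $G$ with
\begin{equation}\label{eq:near}
d(f(W)+\alpha_{j},P_{j})<2^{-aj}
\end{equation}
have total $\sigma$-measure tending to one.

\begin{prp}\label{prp:gen}
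Let the sets $P_{j}$ be well spread, and let $k\geq 1$. For generic $f\in\Diff^{k}_{0}$ and all $s\in(0,1]$, the set of $\xi\in f(G)$ with $d(\xi,P_{j})<2^{-j/s}$ for i.m.\ $j\in\Jcal$ has dimension at least $\max\{D(s),D_{k}(s)\}$.
\end{prp}

\begin{proof}
Let $C$ be such that all $\ell$-pieces have diameter less than $C\ell$. Consider the rationals $0<b<u$ that satisfy
\begin{equation}\label{eq:cases}
u(1-\gamma)+b\gamma<1\qquad\text{or}\qquad b(\gamma+k(1-\gamma))<1.
\end{equation}
Put $H_{j}(f)=\{y\in G\mid d(f(y),P_{j})<2^{-uj}\}$. For an integer $M\geq 1$, let $\Omega(b,u,M)$ be the set of $f\in\Diff^{k}_{0}$ such that, for some $j\geq M$ in $\Jcal$,
\[
\sigma\Bigl(\bigcup_{y\in H_{j}(f)}B(y,C2^{-bj})\Bigr)>1-\frac{1}{M}.
\]
Finitely many points $y$ suffice for this inequality, and they stay in $H_{j}(f)$ when $f$ is slightly changed. So $\Omega(b,u,M)$ is open.

To see that it is dense, let $f\in\Diff^{\infty}$. In the first case of~\eqref{eq:cases}, take $a=u$. Then $f+\alpha_{j}\in\Omega(b,u,M)$ for large $j$. In the second case, choose $a>kb$ with $a(1-\gamma)+b\gamma<1$. Lemma~\ref{lem:piece} gives a smooth $g_{j}$, with $\|g_{j}\|_{k}\ll 2^{(kb-a)j}\to 0$, such that $f+\alpha_{j}+g_{j}$ sends a point of each piece satisfying~\eqref{eq:near} into $P_{j}$. This map lies in $\Omega(b,u,M)$ for large $j$.

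A generic $f$ belongs to all these sets. Lemma~\ref{lem:mtp} then gives a set of points $x\in G$, with dimension at least $\gamma b/u$, such that $d(f(x),P_{j})\ll 2^{-uj}$ for i.m.\ $j\in\Jcal$. For $u>1/s$, the image of this set lies in the set under study. Let $u$ decrease to $1/s$, and take $b$ close to the supremum allowed by~\eqref{eq:cases}; the constraint $b<u$ is automatic because $u>1$. The first case gives the bound $D(s)$, if this is positive, and the second gives $D_{k}(s)$.
\end{proof}

To prove Theorem~\ref{thm:dim}(\ref{it:gen}), take $\Jcal$ as in~\eqref{eq:J} and $P_{j}=\{X_{n}\mid n\in I_{j}\}$. If $f\in\Diff^{\infty}$, then $F=f(G)$ has complexity at most $\beta$ for every $\beta>0$. Apply~\eqref{eq:B} with $\delta=2^{-aj}$ and $\ell=2^{-bj}\min f'$. Its right-hand side is at most $2^{(a(1-\gamma)+b\gamma-1+o(1))j}$, which tends to zero. If $x\in G$ and $d(f(x),H_{j}(F,\delta))<\ell$, then the piece containing $x$ satisfies~\eqref{eq:near} with $\alpha_{j}=0$. So the sets $P_{j}$ are well spread. For $s'<\rho/\nu$ and large $j\in\Jcal$, we have $2^{-j/s'}\leq r_{n}^{\nu}$ for all $n\in I_{j}$. It remains to apply Proposition~\ref{prp:gen} with $s'$, and to let $s'$ increase to $\rho/\nu$.

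To prove Theorem~\ref{thm:rat}(\ref{it:ratgen}), we use prime denominators, as Kaufman~\cite{Kau} did. Let $G=K$ and $Q=2^{j/2}$, and let $P_{j}$ be the set of fractions $p/q$ with $q$ prime in $(Q/2,Q]$. Let $x$ be the random point of $P_{j}$ obtained by choosing $q$, and then $p\in\{0,\dots,q-1\}$, uniformly. For $m\neq 0$, its $m$-th Fourier coefficient is the proportion of these primes that divide $m$, which is $O(Q^{-1}\log|2m|)$.

Given $f$, $a$ and $b$, put $\eta=2^{-aj}$ and $\ell=2^{-bj}$, and fix an $\ell$-piece $W$. Let $y$ have law $\sigma$ conditioned on $W$, and let $z$ be uniform in $(-\eta,\eta)$, with $x,y,z$ independent. Let $\Psi$ be the density of $x-f(y)+z$. If $\Psi(\alpha)>0$, then $d(f(W)+\alpha,P_{j})<\eta$. The density of $z-f(y)$ is $O(\eta^{\kappa-1}\ell^{-\kappa})$, and so is its squared $L^{2}$ norm. Splitting Parseval's identity at $|m|=\eta^{-2}$, we get
\[
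\leb\{\Psi=0\}\leq\int_{\T}(\Psi-1)^{2}\,\dd\leb
\ll\frac{j^{2}\eta^{\kappa-1}\ell^{-\kappa}}{Q^{2}}+\sum_{|m|>\eta^{-2}}\frac{\log^{2}|m|}{(Q\eta m)^{2}}\ll 2^{-2cj}
\]
for some $c>0$, because $a(1-\kappa)+b\kappa<1$. The total measure of the pieces with $d(f(W)+\alpha,P_{j})\geq\eta$ thus has integral $O(2^{-2cj})$ over $\alpha\in\T$. It is therefore $O(2^{-cj})$ at some $\alpha_{j}\in[0,2^{-cj}]$, and the sets $P_{j}$ are well spread.

An irrational number that is within $2^{-j\mu/2}$ of $P_{j}$ for i.m.\ $j$ belongs to $\Mcal(\mu)$. So Proposition~\ref{prp:gen}, with $s=2/\mu$, gives the lower bound. For $k=1$, the matching upper bound comes from the covering argument of~\cite{PV}. The fractions with denominator at most $Q$ are $Q^{-2}$-separated, so only $O(Q^{2\kappa})$ of them lie within $O(Q^{-2})$ of the regular set $f(K)$. This gives dimension at most $2\kappa/\mu$. \qed

\section{Rational numbers near a smooth image of the Cantor set}\label{sec:rat}

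It remains to prove Theorem~\ref{thm:rat}(\ref{it:ratall}). We follow the strategy of He and Liao~\cite{HL}, who apply equidistribution on small cylinders and discard those that lie high in the cusp. Here, the cylinders are taken so small that $f$ is nearly affine on them. We work in $\R$, and $\sigma$ is the Cantor measure. The case $\mu=2$ is trivial, so we assume that $\mu>2$.

\subsection{Equidistribution on most cylinders}

Let
\[
a(t)=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
For a unimodular lattice $\Delta\subseteq\R^{2}$, let $|\Delta|$ be the length of a shortest nonzero vector. The injectivity radius at $\Delta$ of the space of such lattices is $\gg|\Delta|^{2}$. Theorem~B of~\cite{BHZ} therefore gives $c\in(0,1]$ such that, for all $t>1$, all $\Delta$, and every smooth function $\Psi$ on this space,
\begin{equation}\label{eq:BHZ}
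\int\Psi(a(t)u(x)\Delta)\,\sigma(\dd x)=\int\Psi+O\bigl(|\Delta|^{-2}\|\Psi\|_{C^{1}}t^{-c}\bigr).
\end{equation}
Here $\int\Psi$ is the Haar mean, and $\|\Psi\|_{C^{1}}$ is the sum of the uniform norms of $\Psi$ and of its derivatives along a basis of the Lie algebra.

Put $c_{0}=c\kappa/4$, $z=(k-1)/4$ and $\theta=1-2/\mu$. The hypothesis on $\mu$ gives $0<\theta<c\kappa z/2$, and we must show that the dimension is $\kappa-\theta$. Let $\delta$ be a small power of three, let $Q=\delta^{-1/\mu}$, and let $\ell\asymp\delta^{1-z}$ be another power of three.

Let $\ph\geq 0$ be a nonzero smooth function supported in the open unit disk. Let $\Psi(\Delta)$ be the sum of $\ph(\delta^{-\theta/2}v)$ over the primitive vectors $v\in\Delta$. At most two terms are nonzero, so $\|\Psi\|_{C^{1}}\ll 1$. By Siegel's formula, $\int\Psi=c_{\ph}\delta^{\theta}$ with $c_{\ph}>0$. The function
\[
\Phi(y)=\Psi(a(1/\delta)u(y)\Z^{2})=\sum_{\gcd(p,q)=1}\ph\Bigl(\frac{qy-p}{Q\delta},\frac{q}{Q}\Bigr)
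\]
is bounded and $O(1/\delta)$-Lipschitz.

\begin{lem}\label{lem:good}
Apart from cylinders with total measure $O(\delta^{c\kappa z/2})$, every cylinder $I$ of $K$ with length $\ell$ satisfies
\[
\int_{I}\Phi\circ f\,\dd\sigma\asymp\delta^{\theta}\sigma(I).
\]
\end{lem}

\begin{proof}
Write $I=x_{I}+\ell K$, and put $L=f'(x_{I})\ell\asymp\ell$ and $\Delta_{I}=a(1/L)u(f(x_{I}))\Z^{2}$. For $x\in K$, we have $f(x_{I}+\ell x)=f(x_{I})+Lx+O(\ell^{k})$, and $\ell^{k}/\delta\ll\delta^{2z}$ because $k\leq 2$. Moreover,
\[
a(1/\delta)u(f(x_{I})+Lx)\Z^{2}=a(L/\delta)u(x)\Delta_{I}.
\]
By~\eqref{eq:BHZ}, the mean of $\Phi\circ f$ on $I$ is $c_{\ph}\delta^{\theta}+O(|\Delta_{I}|^{-2}\delta^{cz}+\delta^{2z})$. The error is $o(\delta^{\theta})$ if $|\Delta_{I}|\geq\omega$, where $\omega=\delta^{cz/4}$.

Suppose that $|\Delta_{I}|<\omega$. Then $|qf(x_{I})-p|\ll\omega\ell^{1/2}$ for some integers $p$ and $q$ with $1\leq q\ll\omega\ell^{-1/2}$. Let $R$ be the power of two with $R\leq q<2R$. Since $\ell\ll\omega\ell^{1/2}/R$, the whole of $f(I)$ lies within $O(\omega\ell^{1/2}/R)$ of $p/q$. This distance is $O(R^{-2})$, and distinct fractions with denominator less than $2R$ are $(2R)^{-2}$-separated. So only $O(R^{2\kappa})$ fractions occur for a given $R$, and the corresponding cylinders have total measure $O((\omega\ell^{1/2}R)^{\kappa})$. Summing over $R\ll\omega\ell^{-1/2}$ gives $O(\omega^{2\kappa})$.
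\end{proof}

We call the cylinders that are not exceptional in Lemma~\ref{lem:good} \emph{good}.

\subsection{The upper bound}

Choose $\ph$ equal to one on $[-1/2,1/2]^{2}$. Then $\Phi\geq 1$ within distance $\delta$ of any fraction with denominator at most $Q/2$. Lemma~\ref{lem:good} gives $\int\Phi\circ f\,\dd\sigma\ll\delta^{\theta}$. By regularity, the set of points of $f(K)$ within $\delta/2$ of such a fraction is covered by $O(\delta^{\theta-\kappa})$ intervals of length $\delta$. A point of $f(K)$ with irrationality exponent larger than $\mu$ belongs to this set for infinitely many $\delta=3^{-n}$. These points therefore form a set with dimension at most $\kappa-\theta$. Applying this to exponents slightly smaller than $\mu$, we get $\Hdim(\Mcal(\mu)\cap f(K))\leq\kappa-\theta$.

\subsection{The lower bound}

Choose $\ph$ supported in $(-1/4,1/4)\times(1/4,1/2)$. If $\Phi(y)>0$, then $|y-p/q|<\delta$ for a reduced fraction with $Q/4<q<Q/2$. Each fraction accounts for $\sigma$-measure $O(\delta^{\kappa})$. So for a good cylinder $I$, there are $\gg\delta^{\theta}(\ell/\delta)^{\kappa}$ such fractions within $\delta$ of $f(I)$. They are separated by $Q^{-2}=\delta^{1-\theta}$. In each good cylinder we can thus select the same number $M\asymp\delta^{\theta}(\ell/\delta)^{\kappa}$ of cylinders with length $\delta$, at mutual distances $\gg\delta^{1-\theta}$, whose images lie within $O(\delta)$ of such fractions.

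Let $\delta_{0}=1$, and choose scales $\delta_{1}>\delta_{2}>\cdots$, with corresponding $\ell_{n}$ and $M_{n}$. We make them decrease so fast that $\log\delta_{n-1}=o(\log\delta_{n})$, that $\ell_{n}<\delta_{n-1}$, and that at least half of the $\ell_{n}$-cylinders in each $\delta_{n-1}$-cylinder are good. In each $\delta_{n-1}$-cylinder already kept, keep exactly half of the $\ell_{n}$-cylinders, all good. In each of these, keep the $M_{n}$ selected $\delta_{n}$-cylinders.

Let $K'$ be the limit set. Each $y\in f(K')$ satisfies $|y-p/q|\ll q^{-\mu}$ for infinitely many reduced fractions, so $f(K')\subseteq\Mcal(\mu)$. Distribute a unit mass evenly along the construction. A kept $\delta_{n}$-cylinder has mass
\[
m_{n}=\frac{2m_{n-1}}{M_{n}}\Bigl(\frac{\ell_{n}}{\delta_{n-1}}\Bigr)^{\kappa}\leq\delta_{n}^{\kappa-\theta-o(1)}.
\]
An interval of length $r\in[\ell_{n},\delta_{n-1}]$ has mass $\ll m_{n-1}(r/\delta_{n-1})^{\kappa}$. An interval of length $r\in[\delta_{n},\ell_{n}]$ has mass
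\[
\ll m_{n}\bigl(1+(r/\delta_{n})^{\kappa}\delta_{n}^{\kappa\theta}\bigr)\ll m_{n}(r/\delta_{n})^{\kappa-\theta},
\]
because $r/\delta_{n}\ll\delta_{n}^{-z}$ and $z\leq 1/4<\kappa$. In both cases, the mass is at most $r^{\kappa-\theta-o(1)}$. The mass distribution principle gives $\Hdim f(K')=\Hdim K'\geq\kappa-\theta$, which completes the proof of Theorem~\ref{thm:rat}. \qed

\end{document}
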